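\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{The girth of non-normal graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is normal if its vertices can be covered both by cliques and by independent sets so that each of the cliques meets each of the independent sets. Harutyunyan, Pastor and Thomass\'e disproved the normal graph conjecture by finding non-normal graphs of large girth. We determine, up to a constant factor, how small the degrees of such graphs can be: the least maximum degree of a non-normal graph of girth at least $g$ is $\Theta(g\log^2g/\log\log g)$. We also show that sparse random graphs cease to be normal at average degree $\Theta(\log n\log\log n/\log\log\log n)$.

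\medskip\noindent
\emph{Keywords:} normal graphs, girth, random graphs, probabilistic method
\end{abstract}

\section{Introduction}

Normal graphs were introduced by K\"orner \cite{K} as an extension of perfect graphs which is closed under co-normal products.

\begin{definition}
A graph $G$ is normal if it has a family $\mathbb C$ of cliques and a family $\mathbb S$ of independent sets, each with union $V(G)$, such that every member of $\mathbb C$ meets every member of $\mathbb S$.
\end{definition}

Both classes can be described by graph entropy. The identity $H(G,P)+H(\overline G,P)=H(P)$ holds for all distributions $P$ exactly when $G$ is perfect \cite{CKLMS}, and for some nowhere vanishing $P$ exactly when $G$ is normal \cite{KM}. Odd cycles of length at least $9$ are normal, and De Simone and K\"orner \cite{DK} proposed the following analogue of the strong perfect graph theorem.

\begin{conjecture}[The Normal Graph Conjecture]
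Every non-normal graph has an induced $C_5$, $C_7$ or $\overline{C_7}$.
\end{conjecture}

Harutyunyan, Pastor and Thomass\'e \cite{HPT} refuted this with a non-normal graph of girth at least $8$. They remarked that their method gives any girth, but gave no bound on the degrees in terms of the girth. The degrees do have to grow: Changiz Rezaei, Hosseini and Mohar \cite{CHM} showed that a $C_4$-free graph of maximum degree $\Delta\ge3$ and odd girth at least $16\Delta-19$ is normal.

In this paper we find the correct relation between girth and degree, which turns out not to be linear. Logarithms are natural, and we write
\[
f(\Delta)=\frac{\Delta\log\log\Delta}{(\log\Delta)^2}.
\]

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $\Delta$:
\begin{itemize}
\item[(a)] some graph of maximum degree at most $\Delta$ and girth at least $c_1f(\Delta)$ is not normal;
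\item[(b)] every graph of maximum degree at most $\Delta$ and girth at least $c_2f(\Delta)$ is normal.
\end{itemize}
Equivalently, the least maximum degree of a non-normal graph of girth at least $g$ is $\Theta(g\log^2g/\log\log g)$.
\end{theorem}

The counterexample in \cite{HPT} comes from the random graph $G_{n,p}$ with $np=n^{1/10}$. Our arguments show how far this density can be lowered. As usual, \emph{a.a.s.} means with probability $1-o(1)$.

\begin{theorem}\label{thm:random}
Let $d_*=\log n\log\log n/\log\log\log n$. There are constants $c_3,c_4>0$ such that $G_{n,d/n}$ is a.a.s.\ normal if $d\to\infty$ and $d\le c_3d_*$, and a.a.s.\ not normal if $c_4d_*\le d\le n^{1/10}$.
\end{theorem}

Informally, the function $f$ arises as follows. Putting one vertex in a member of $\mathbb S$ forces other vertices into it. For the best choice of $\mathbb C$, the forcing can last about $\Delta/\log\Delta$ generations, each multiplying the number of forced vertices by a power of $\log\Delta$. This total has to be compared with $\Delta^{g}$.

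The proof of Theorem~\ref{thm:main}(a) keeps the plan of \cite{HPT}, which is to grow a forced set through the private neighbors of successive blocks of vertices. We use much smaller blocks and allow half of them to fail. For part (b), as in \cite{CHM}, we remove stars in successive layers and study alternating paths. To get below a linear bound we need a decomposition which copes with irregular degrees, followed by a random ordering of the stars.

After recalling our tools, we collect the required properties of $G_{n,p}$ in Section~2. Section~3 proves both theorems assuming two key lemmas, whose proofs occupy Sections~4 and~5.

\subsection{Probabilistic tools}

Besides Markov's inequality we use two standard results, see \cite{AS}.

\begin{theorem}[Chernoff's inequality]
Let $Z$ be a sum of independent random variables with values in $[0,s]$, and let $\mu=\EE[Z]$. Then $\PP[Z\ge2\mu+sa]\le e^{-a}$ for all $a\ge0$. If the variables are indicators, then also $\PP[Z\le\mu/2]\le e^{-\mu/8}$ and $\PP[Z=0]\le e^{-\mu}$.
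\end{theorem}

\begin{theorem}[Local Lemma]
Consider independent random variables and finitely many events, each determined by at least one and at most $N$ of the variables. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/(4N)$. Then with positive probability none of the events occurs.
\end{theorem}

The first bound follows from $\EE[e^{Z/s}]\le e^{2\mu/s}$. The second theorem is the general Local Lemma with weights $x(A)=2\PP[A]$.

\section{Random graph properties}

In this section $G=G_{n,p}$ with $p=d/n$, where $d\to\infty$ and $d\le n^{1/10}$.

\begin{lemma}\label{lem:basic}
The following statements hold a.a.s.
\begin{itemize}
\item[(a)] All degrees are less than $2d+2\log n$.
\item[(b)] Every independent set has fewer than $20n(\log d)/d$ vertices.
\item[(c)] At most $n^{2/5}$ cycles have length at most $\log n/(3\log d)$. In particular there are at most $n^{2/5}$ triangles.
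\item[(d)] If $d\le(\log n)^2$, there is a maximal independent set $I$ such that every cycle of length less than $\log n/(10\log\log n)$ has two edges disjoint from $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's inequality. For $a=\lceil20n(\log d)/d\rceil$, the expected number of independent $a$-sets is at most $\bigl((en/a)e^{-p(a-1)/2}\bigr)^a\le d^{-8a}$, which gives (b). The expected number of cycles of length $\ell$ is at most $d^\ell/(2\ell)$. So the expected number of cycles in (c) is at most $n^{1/3}$, and Markov's inequality applies.

For (d), let $g=\log n/(10\log\log n)$ and call a cycle short if its length is less than $g$. A graph with more edges than vertices contains a path together with two further edges, one from each end of the path back to the path. Since $\sum_{j\le2g+2}j^2d^{j+1}/n=o(1)$, a.a.s.\ no subgraph on at most $2g+2$ vertices has more edges than vertices. Moreover, a.a.s.\ every short cycle has three consecutive vertices that each have a neighbor off the cycle. Indeed, the expected number of exceptions is at most $\sum_{\ell\ge3}d^\ell(3e^{-d/2})^{\lfloor\ell/3\rfloor}=o(1)$.

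On each short cycle fix three such vertices, and select an outside neighbor of each. Two adjacent selected vertices would span, together with their cycle or cycles, a subgraph of the kind just excluded. Hence the selected vertices lie in a maximal independent set $I$. This set misses three consecutive vertices of every short cycle.
\end{proof}

For the next lemma we assume that
\begin{equation}\label{eq:dense}
\frac{d\log\log d}{\log d}\ge10^4\log n,
\end{equation}
so that a.a.s.\ all degrees are less than $3d$. Put
\[
q=\left\lceil\frac{200n\log d}{d^2}\right\rceil,\qquad
m=\left\lfloor\frac{n}{10dq}\right\rfloor=(1+o(1))\frac{d}{2000\log d}.
\]
Let $J,Q_1,\dots,Q_m$ be disjoint vertex sets with $|J|\le\sqrt n$ and $|Q_i|=q$. Let $Q=\bigcup_iQ_i$ and $W=V(G)\setminus(J\cup Q)$. Following \cite{HPT}, a vertex $b\in W$ is a \emph{private neighbor} of $x\in Q_i$ if $x$ is its only neighbor in $Q_1\cup\dots\cup Q_i$. The \emph{linked} subsets of $W$ are those generated by these rules:
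\begin{itemize}
\item singletons are linked, and subsets of linked sets are linked;
\item if $A$ is linked, so is the set of all private neighbors of vertices of $Q\cap N(A)$.
\end{itemize}

\begin{lemma}\label{lem:linked}
Assume \eqref{eq:dense}. Then a.a.s., for every choice of $J,Q_1,\dots,Q_m$, there is a linked set of size at least $20n(\log d)/d$.
\end{lemma}

\begin{proof}
Fix the sets, and put $a=\lceil qd/10\rceil\ge20n(\log d)/d$ and $\lambda=\lceil\log d\rceil$. We maintain a family $\mathcal A$ of disjoint linked sets, called groups, of total size at least $a$. Initially the groups are the singletons of a fixed $a$-set $A_0\subseteq W$.

In round $i=1,\dots,m$ we reveal the edges between $Q_i$ and $W$. Let $U$ be the set of vertices of $W\setminus A_0$ with no neighbor in $Q_1\cup\dots\cup Q_{i-1}$. The current groups will always be disjoint from $U$. Before revealing the edges, divide $\mathcal A$ into $\lambda$ parts, each with at most $\lceil|\mathcal A|/\lambda\rceil$ groups. Then take the first part, if any, whose union has at least $q/2$ neighbors in $Q_i$, and let $Q'$ be the set of these neighbors. The round \emph{succeeds} if this part exists and the vertices of $Q'$ have in total at least $a$ private neighbors in $U$.

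After a success, assign each vertex of $Q'$ to a group of the chosen part in which it has a neighbor. Replace each group of this part by the set of private neighbors in $U$ of the vertices assigned to it, and discard the other parts. This leaves at most $\lceil|\mathcal A|/\lambda\rceil$ disjoint linked sets of total size at least $a$. After any other round, keep $\mathcal A$ unchanged.

Condition on the earlier rounds and suppose $|U|\ge n/2$. The unions of the parts are disjoint, say of sizes $a_1,\dots,a_\lambda$. So the probability that no part can be chosen is at most
\[
\prod_{j=1}^{\lambda}2^qe^{-pa_jq/2}\le2^{\lambda q}e^{-paq/2}\le d^{-9q}.
\]
Given the edges between $Q_i$ and the groups, the number of private neighbors of $Q'$ in $U$ is binomial with mean $|U||Q'|p(1-p)^{q-1}\ge(1-o(1))qd/4$. It is less than $a$ with probability at most $e^{-qd/40}$. Thus the round fails with probability at most $d^{-8q}$.

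It follows that, with probability at least $1-2^md^{-4qm}$, fewer than $m/2$ rounds fail while $|U|\ge n/2$. There are at most $(n+1)^{\sqrt n}(en/q)^{qm}\le(n+1)^{\sqrt n}d^{2qm}$ choices of the sets, and $qm\ge n^{0.9}/20$. So a.a.s.\ this holds for all choices at once.

When all degrees are less than $3d$, every round has $|U|\ge n-o(n)-3dqm\ge n/2$. Then at least $m/2$ rounds succeed. By \eqref{eq:dense} we have $\lambda^{m/2}\ge n$, so a single group remains, and its size is at least $a$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:random}}

We begin with the non-normal graphs.

\begin{proposition}\label{prop:non}
If $d\le n^{1/10}$ satisfies \eqref{eq:dense}, then a.a.s.\ $G_{n,d/n}-J_0$ is non-normal for every set $J_0$ of at most $n^{2/5}$ vertices.
\end{proposition}

\begin{proof}
Let $G$ satisfy Lemmas~\ref{lem:basic} and~\ref{lem:linked}, and suppose that $(\mathbb C,\mathbb S)$ witnesses the normality of $G-J_0$. Fix $I\in\mathbb S$. It meets every clique of $\mathbb C$, so it dominates $G-J_0$ and $|I|\ge(n-|J_0|)/(3d+1)\ge qm$. List the vertices of $I$ in non-increasing order of the number of members of $\mathbb S$ containing them. Cut the first $qm$ vertices into consecutive blocks $Q_1,\dots,Q_m$ of size $q$. Let $J$ consist of $J_0$ and the vertices outside these blocks which lie in a triangle. Then $|J|\le\sqrt n$.

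Let $b$ be a private neighbor of $x$. Then $b\notin I$, and $x$ is the first neighbor of $b$ in our list. Since $b$ lies in no triangle, a clique of $\mathbb C$ containing $b$ has the form $\{b,y\}$ with $y\in I$. Every member of $\mathbb S$ containing $x$ misses $b$, and so contains $y$. But $y$ does not precede $x$, so $x$ and $y$ lie in exactly the same members of $\mathbb S$. Hence every member of $\mathbb S$ which misses $x$ contains $b$.

By induction on the generating rules, every linked set is therefore contained in a member of $\mathbb S$. Now Lemma~\ref{lem:linked} contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

In the other direction we prove a statement which tolerates some short cycles. From now on $\Delta$ is sufficiently large, $L=\log\Delta$, and all implied constants are absolute.

\begin{proposition}\label{prop:normal}
There is a constant $c_2$ with the following property. Let $G$ have maximum degree at most $\Delta$ and a maximal independent set $I$ such that every cycle of length less than $c_2f(\Delta)$ has two edges disjoint from $I$. Then $G$ is normal.
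\end{proposition}

An isolated vertex can be made a clique by itself and added to every independent set, so we assume there are none. Let $B=V(G)\setminus I$, and let $H$ be the bipartite graph formed by the edges between $I$ and $B$. It has no isolated vertex.

Given a set $F\subseteq E(H)$ covering all vertices, define a digraph $H_F$ as follows. For each edge $xb$ with $x\in I$ and $b\in B$ there is an arc $b\to x$, and if $xb\in F$ there is also an arc $x\to b$. The next claim is a variant of the edge cover criterion of De Simone and K\"orner \cite{DK}.

\begin{claim}\label{claim:criterion}
Suppose that for each $b\in B$ the set $R_b$ of vertices of $B$ reachable from $b$ in $H_F$, including $b$, is independent in $G$. Then $G$ is normal.
\end{claim}

\begin{proof}
Take $\mathbb C=F$, and let $\mathbb S$ consist of $I$ and the independent sets $S_b=R_b\cup(I\setminus N(R_b))$. Both families cover $V(G)$. If $xb'\in F$ with $x\in I\setminus S_b$, then $x$ is reachable from $b$, and so $b'\in S_b$.
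\end{proof}

We construct $F$ one piece of $H$ at a time. A \emph{layering} of a bipartite graph with sides $(I,B)$ is a sequence of induced subgraphs, called \emph{layers}, such that:
\begin{itemize}
\item their vertex sets partition the vertex set, and no layer has an isolated vertex;
\item for each edge $xb$ with $x\in I$ and $b\in B$, the layer of $b$ is no later than that of $x$.
\end{itemize}
Empty layers are ignored. A bipartite graph $K$ is \emph{clean} if it comes with a set of \emph{centers}, all on one side, with the following properties. Here the vertices of the opposite side are called \emph{leaves}.
\begin{itemize}
\item Every leaf is adjacent to a center.
\item Every center has a neighbor adjacent to no other center.
\item Every vertex which is neither a center nor a leaf has degree one in $K$.
\end{itemize}
The centers may lie on either side. The \emph{conflict graph} $\Gamma(K)$ joins two centers when they have a common neighbor in $K$. The \emph{width} of $K$ is one plus the maximum degree of $\Gamma(K)$. We call $K$ \emph{wide} if its width lies between $\Delta/L^{10}$ and $\Delta$ and all its leaves have degree at most $L^3$ in $K$.

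These are the two key lemmas.

\begin{lemma}\label{lem:layering}
Every bipartite graph of girth at least $10$, with all degrees between $1$ and $\Delta$, has a layering into clean layers of total width $O(\Delta)$ in which the layers that are not wide have total width $O(\Delta/L^2)$.
\end{lemma}

\begin{lemma}\label{lem:coloring}
Let $K$ be a wide clean graph of width $D$ and girth at least $L^2$. There are independent random variables (seeds), one at each center, which determine a partial proper coloring $\varphi$ of $\Gamma(K)$ from a fixed palette of $O(D/L)$ colors, and an event $E_x$ for each center $x$, such that:
\begin{itemize}
\item[(a)] the color of $x$ (or its absence) and $E_x$ depend only on seeds within distance $L^2$ of $x$ in $K$;
\item[(b)] $\PP[E_x]\le e^{-\sqrt\Delta}$, and if no $E_x$ occurs then the uncolored centers induce a subgraph of $\Gamma(K)$ of maximum degree at most $D/L^2$;
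\item[(c)] if $\sigma$ assigns colors to a set $T$ of centers and uses no color more than twice, then $\PP[\varphi|_T=\sigma]\le(L^{13}/\Delta)^{|T|}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Let $g=c_2f(\Delta)$, where $c_2\ge1$ is fixed below. The graph $H$ has girth at least $g$. Fix a layering of $H$ given by Lemma~\ref{lem:layering}. It has $O(L^{10})$ wide layers, and $O(\Delta/L^2)$ layers in all. Apply Lemma~\ref{lem:coloring} independently to the wide layers, with disjoint ordered palettes. Their colors are called \emph{random}, and there are $k=O(\Delta/L)$ of them.

Suppose that no $E_x$ occurs. Color all remaining centers of all layers greedily with new colors, using different colors in different layers. This takes $O(\Delta/L^2)$ \emph{extra} colors and gives a proper coloring $\varphi$ of every conflict graph. Within each layer, put in $F$ the edge from each leaf to its adjacent center of smallest color, and the unique edge at each vertex which is neither a center nor a leaf. Since the layers are clean, $F$ covers all vertices.

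No arc of $H_F$ goes to an earlier layer, so a directed path meets each layer in a subpath. Apart from at most two edges at each end, this subpath alternates between centers and leaves. By the choice of $F$, the colors of these centers strictly increase if the centers lie in $I$, and strictly decrease if they lie in $B$. Consequently there is a linear order on the random colors, fixed in advance, in which they strictly increase along every directed path.

A \emph{link} is a two-edge path inside a wide layer whose ends are centers. Each center is an end of at most $\Delta$ links. All but $M=O(\Delta/L^2)$ edges of a directed path lie in links of that path whose ends both have random colors. Indeed, the exceptions number at most five for each layer and four for each extra color.

A \emph{pattern} consists of a cycle $C$ of $G$ with exactly one edge outside $H$, a set $T\subseteq V(C)$ of centers of wide layers, and an assignment $\sigma$ of random colors to $T$, such that:
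\begin{itemize}
\item $C$ can be cut into at most two vertex-disjoint paths, along each of which $\sigma$ is strictly monotone;
\item all but at most $2M+1$ edges of $C$ lie in links of $C$ with both ends in $T$. We call these links \emph{marked}.
\end{itemize}
The pattern \emph{occurs} if $\varphi|_T=\sigma$.

Suppose some $R_b$ contains adjacent vertices $b_1,b_2$. An out-tree rooted at $b$ gives directed paths to $b_1$ and $b_2$ from a common vertex which are otherwise disjoint. Together with the edge $b_1b_2$ they form the cycle of a pattern that occurs. By Claim~\ref{claim:criterion}, it therefore suffices to avoid all patterns and all events $E_x$.

In a pattern we have $|T|\le2k$. The marked links are edge-disjoint and number at most $|T|$. Thus $g\le|C|=O(\Delta/L)$. Also $M=o(g)$, so $T$ is nonempty.

We count the patterns with $|T|=t$ for which $T$ contains a given vertex $v$. Traverse $C$ from $v$, in a direction for which the last $\lfloor g/3\rfloor$ edges lie in $H$. First choose the length of $C$, the positions of $T$, of the marked links and of the cuts, and the set of colors and direction of monotonicity on each path. There are $e^{O(\Delta/L)}$ choices, and they determine the color at each position of $T$. Next choose the vertices of $C$ in order, with at most $\Delta$ choices for each marked link and for each other edge. Stop as soon as at most $\lfloor g/3\rfloor$ edges remain. The rest of $C$ is determined by its ends, because $H$ has girth at least $g$. It contains at least $(g/3-2M-3)/2\ge g/7$ marked links. So the number of these patterns is at most
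\[
e^{O(\Delta/L)}\,\Delta^{t-g/7+2M+1}.
\]
Each occurs with probability at most $(L^{13}/\Delta)^t$. Summing over $t\le2k$, the patterns with $v\in T$ have total probability at most
\[
\exp\left(O\Bigl(\frac{\Delta\log L}{L}\Bigr)-\frac{gL}{7}\right).
\]
Since $gL=c_2\Delta(\log L)/L$, this is at most $e^{-\sqrt\Delta}$ when $c_2$ is a large enough constant.

Each of our events depends on at most $N=e^{2L^3}$ seeds. Each seed is within distance $L^2$ of at most $N$ centers, so the events involving it have total probability at most $2Ne^{-\sqrt\Delta}\le1/(4N)$. The Local Lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) is Proposition~\ref{prop:normal}, applied with any maximal independent set. For (a), let $d=\Delta/3$ and $n=\lfloor\exp(10^{-4}d\log\log d/\log d)\rfloor$. Then $d\le n^{1/10}$ and \eqref{eq:dense} holds. Take a graph satisfying Lemma~\ref{lem:basic} and Proposition~\ref{prop:non}, and delete one vertex from each cycle of length at most $\log n/(3\log d)=\Theta(f(\Delta))$. What remains is not normal and has maximum degree at most $\Delta$.
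\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $d\ge2\cdot10^4d_*$, then \eqref{eq:dense} holds for large $n$, and we apply Proposition~\ref{prop:non} with $J_0=\emptyset$. Now let $c_3=1/(40c_2)$, $d\le c_3d_*$ and $\Delta=\lceil3c_3d_*\rceil$. Then $c_2f(\Delta)=(3/40+o(1))\log n/\log\log n$. By Lemma~\ref{lem:basic}(a) and (d), the hypotheses of Proposition~\ref{prop:normal} hold a.a.s.
\end{proof}

\section{Proof of Lemma~\ref{lem:layering}}

In this section $H$ denotes a bipartite graph with sides $(I,B)$, girth at least $10$ and all degrees between $1$ and $\Delta$. Two vertices of $I$ are \emph{partners} if they have a common neighbor. Degrees and partners in a layer are computed within that layer. We put
\[
r=\Delta/L^3,\qquad s=L^3.
\]

Replacing a layer by a layering of it gives a new layering. Exchanging the two sides and reversing the order also preserves the definition, so each statement below holds with the sides exchanged.

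Any integer-valued function $t$ on $I$ \emph{defines} a layering. Put $b\in B$ in layer $t(b):=\min_{x\in N(b)}t(x)$, and put $x\in I$ in layer $\max_{b\in N(x)}t(b)$, which is at most $t(x)$. In both cases a neighbor attaining the extremum lies in the same layer. If $t=1$ on a set $X$ and $t=2$ elsewhere, we speak of \emph{splitting by $X$}. The first layer then consists of $N(X)$ and all $y\in I$ with $N(y)\subseteq N(X)$.

In each random choice below we exclude $O(L)$ events at each vertex $v$. Each has probability at most $e^{-L^2}$ and depends only on choices made within distance $4$ of $v$. The Local Lemma allows us to avoid all such \emph{rare} events simultaneously.

Our first step uses weight functions $0=w_0\le w_1\le\dots\le w_m$ on $I$. Call such a sequence a \emph{schedule} if $m\le7L$, $w_1\le1/\Delta$, and $w_i\le\sqrt L\,w_{i-1}$ for $i\ge2$. For $x\in I$ and $b\in N(x)$ define
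\[
h_i(x,b)=\sum_{y\in N(b)\setminus\{x\}}w_i(y),\qquad
\lambda_i(x)=\sum_{b\in N(x)}e^{-h_{i-1}(x,b)}\bigl(h_i(x,b)-h_{i-1}(x,b)\bigr).
\]
The schedule has \emph{load at most $\Lambda$} if $\lambda_i(x)\le\Lambda$ whenever $w_i(x)>w_{i-1}(x)$.

\begin{claim}\label{claim:peel}
Given a schedule of load at most $\Lambda$, the graph $H$ has a layering consisting of the following, in some order:
\begin{itemize}
\item[(a)] at most $2m$ layers in which all vertices of $I$ have degree at most $r$;
\item[(b)] at most $m$ layers in which all vertices of $B$ have degree at most $s$ and all vertices of $I$ have at most $2\Lambda+L^5$ partners;
\item[(c)] at most one further layer, each of whose vertices $b\in B$ satisfies $\sum_{x\in N_H(b)}w_m(x)<L^2$.
\end{itemize}
\end{claim}

\begin{proof}
Choose $t(x)\in\{1,\dots,m+1\}$ independently for $x\in I$, with $\PP[t(x)>i]=e^{-w_i(x)}$ for $i\le m$. Let $H_1,\dots,H_{m+1}$ be the layering defined by $t$. We avoid the following rare events, where $i\le m$. The sums in (3) and (4) have independent terms because there is no $4$-cycle.
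\begin{itemize}
\item[(1)] A vertex $b$ with $\sum_{x\in N(b)}w_m(x)\ge L^2$ lies in $H_{m+1}$.
\item[(2)] A vertex $b$ lies in $H_i$ and has more than $s$ neighbors $x$ with $t(x)=i$. To see that this is rare, note that $\PP[b\in H_i]\le e^{-L^2}$ if $\sum_{x\in N(b)}w_{i-1}(x)\ge L^2$. Otherwise the expected number of such neighbors is at most $L^{5/2}$, and Chernoff's inequality applies.
\item[(3)] Let $n_i(x)$ count the $b\in N(x)$ all of whose other neighbors $y$ have $t(y)>i$. Its mean is $\mu_i(x)=\sum_{b\in N(x)}e^{-h_i(x,b)}$. We exclude $n_i(x)\ge2\mu_i(x)+L^2$. If $\mu_i(x)\ge L^2$, we also exclude $n_i(x)=0$.
\item[(4)] For $b\in N(x)$ let $Z_b=0$ if some $y\in N(b)\setminus\{x\}$ has $t(y)<i$. Otherwise let $Z_b$ count the $y\in N(b)\setminus\{x\}$ with $t(y)=i$. Then $\sum_b\EE[Z_b]\le\lambda_i(x)$. We exclude $\sum_b\min(Z_b,s)\ge2\lambda_i(x)+sL^2$.
\end{itemize}
By (1), $H_{m+1}$ is as in (c). Fix $1\le i\le m$, and let $x\in I$ lie in $H_i$ with $t(x)>i$. Then $n_i(x)=0$, so $\mu_i(x)<L^2$. If $i=1$, then $h_1\le1$ gives $\mu_0(x)\le eL^2$. If $i\ge2$, then $h_i\le\sqrt L\,h_{i-1}$, and H\"older's inequality gives
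\[
\mu_{i-1}(x)\le\Delta^{1-1/\sqrt L}\mu_i(x)^{1/\sqrt L}\le2\Delta e^{-\sqrt L}.
\]
In both cases the degree of $x$ in $H_i$ is at most $n_{i-1}(x)\le r_0:=5\Delta e^{-\sqrt L}$.

Split $H_i$ by the set $Y$ of its vertices in $I$ of degree at most $r_0$. Every $x\in I$ in the second layer has $t(x)=i$, and hence $w_i(x)>w_{i-1}(x)$. By (2) and (4), this layer is as in (b).

It remains to divide the first layer $K$ into two layers as in (a). We work inside $K$, where each $b\in B$ has a neighbor $y(b)\in Y$. Form $Z$ by selecting each vertex of $B$ independently with probability $L^2/r$. Split $K$ by $Z$, with the sides exchanged. One of the resulting layers, $K'$, consists of $N(Z)$ and all $b$ with $N(b)\subseteq N(Z)$.

Let $x\in I$ have degree more than $r$ in $K$. Barring a rare event, $x$ lies in $K'$. A neighbor $b$ of $x$ can lie in $K'$ only if $N(y(b))$ meets $Z$. By the girth condition these sets $N(y(b))$ are disjoint, and each has size at most $r_0$. Barring another rare event, the degree of $x$ in $K'$ is thus at most $2\Delta r_0L^2/r+L^2\le r$.
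\end{proof}

Next we find a schedule of small load for which the layer in (c) is empty. The idea of doubling a weight unless its neighborhood is congested also appears in Ghaffari's algorithm for maximal independent sets \cite{Gh}.

\begin{claim}\label{claim:schedule}
There is a schedule of load at most $\Delta/L$ with $w_m\ge L^2$ everywhere.
\end{claim}

\begin{proof}
Let $m=\lfloor7L\rfloor$, $\Lambda=\Delta/L$ and $w_1=\Delta^{-2}$, so that $\lambda_1\le1$. Suppose $i\ge2$ and $w_{i-1}$ is defined. For $\theta\in[0,1]^I$, let $\lambda^\theta(x)$ be the value of $\lambda_i(x)$ resulting from $w_i=(1+\theta)w_{i-1}$. By Brouwer's theorem, the continuous map
\[
\theta\longmapsto\Bigl(\min\bigl\{1,\max\{0,\theta(x)+\Lambda-\lambda^\theta(x)\}\bigr\}\Bigr)_{x\in I}
\]
has a fixed point, which we use to define $w_i$. Then the weight of $x$ is unchanged if $\lambda_i(x)>\Lambda$, and doubles if $\lambda_i(x)<\Lambda$. In particular the load is at most $\Lambda$.

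Since $h_i\le2h_{i-1}$ for $i\ge2$, we have
\[
\sum_{i=2}^m\lambda_i(x)\le\sum_{b\in N(x)}\int_0^\infty e^{-h/2}\,dh\le2\Delta.
\]
So $\lambda_i(x)\ge\Lambda$ for at most $2L$ indices $i\ge2$. The weight of $x$ therefore doubles at least $4L$ times, and $w_m(x)\ge2^{4L}\Delta^{-2}\ge L^2$.
\end{proof}

The following two claims produce clean layers.

\begin{claim}\label{claim:crude}
If every vertex of $I$ has at most $D$ partners, then $H$ has a layering into at most $D^2+1$ clean layers of width one.
\end{claim}

\begin{proof}
Greedily choose a function $t$ on $I$ with at most $D^2+1$ values, so that two vertices get different values if they are partners or have a common partner. In layer $i$ of the resulting layering, take as centers the vertices $x\in I$ with $t(x)=i$. Every leaf is adjacent to exactly one center. Suppose another vertex $y\in I$ of this layer had two neighbors in it. Their centers would both be partners of $y$, hence equal, and we would have a $4$-cycle.
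\end{proof}

\begin{claim}\label{claim:thin}
Suppose all vertices of $B$ have degree at most $s$, and all vertices of $I$ have at most $D\le\Delta$ partners. Then $H$ has a layering consisting of $O(L^7)$ layers of maximum degree at most $s$, of $O(L^7)$ clean layers with centers in $I$ and total width $O(D+L^9)$, and of $O(L^{20})$ clean layers of width one.
\end{claim}

\begin{proof}
If $D\le L^{10}$, apply Claim~\ref{claim:crude}. Otherwise form $X\subseteq I$ by selecting each vertex independently with probability $\eta=1/(10s^2)$.

For each edge $yb$ with $y\in I$ of degree at least two, fix a neighbor $\beta(y,b)\ne b$ of $y$. Call $x\in I$ \emph{heavy} if its degree exceeds $s$. Call $b\in N(x)$ \emph{free for $x$} if each $y\in N(b)\setminus\{x\}$ satisfies $y\notin X$ and, when $\beta(y,b)$ is defined, $\beta(y,b)\notin N(X)$. This asks $X$ to miss a set of at most $2s^2$ vertices, so it has probability at least $4/5$. For different $b\in N(x)$ these sets are disjoint, as the girth is at least $10$. Since also $\eta D\ge L^4/10$, by avoiding rare events we can ensure that:
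\begin{itemize}
\item every heavy vertex has a neighbor which is free for it;
\item every vertex of $I$ has at most $2\eta D+L^2$ partners in $X$, and at most $(1-\eta/2)D$ partners outside $X$.
\end{itemize}
Split $H$ by $X$ into $K$ and $H'$. The vertices of $I$ in $K$ keep all their neighbors. Let $Y$ be the set of those with degree between $2$ and $s$, and split $K$ by $Y$ into $K_1$ and $K_2$.

Let $x$ be a heavy vertex of $K$, and let $b$ be free for $x$. Since $b\in N(X)$, we must have $x\in X$. No $y\in Y$ is adjacent to $b$, since $\beta(y,b)$ would then lie outside $N(X)$. So $b$ and $x$ both belong to $K_2$.

It follows that $K_1$ has maximum degree at most $s$. Every vertex of $I$ in $K_2$ is heavy or has degree one. As centers of $K_2$ take its heavy vertices, together with one neighbor in $K_2$ of each vertex of $B\cap V(K_2)$ adjacent to none of them. A free neighbor of a heavy center is adjacent to no other center. Hence $K_2$ is clean, and its width is at most $2\eta D+L^2+1$.

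Now repeat the argument in $H'$, with $D$ replaced by $(1-\eta/2)D$. After $O(L/\eta)=O(L^7)$ rounds we reach the case $D\le L^{10}$. The widths of the layers $K_2$ sum to at most $4D+O(L^9)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layering}]
First apply Claim~\ref{claim:peel} with $m=11$ and $w_i=L^{(i-1)/2}/\Delta$ for $i\ge1$, ignoring the load. As $w_{11}=L^2/r$, we get at most $34$ layers, in each of which all vertices of one side have degree at most $r$.

Take one of these layers, and name its sides so that this side is $B$. Apply Claim~\ref{claim:peel} to it with the schedule of Claim~\ref{claim:schedule}. There is no layer of type (c), and the layers of type (a) have maximum degree at most $r$. To those of type (b) apply Claim~\ref{claim:thin} with $D=3\Delta/L$. Altogether we obtain a layering of $H$ consisting of:
\begin{itemize}
\item[(i)] layers whose maximum degrees sum to $O(Lr+L^8s)=O(\Delta/L^2)$;
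\item[(ii)] $O(L^8)$ clean layers of total width $O(\Delta)$, each of width at most $\Delta$ and with leaves of degree at most $s$;
\item[(iii)] $O(L^{21})$ clean layers of width one.
\end{itemize}

We deduce that there is a constant $c_0$ such that, for every $\Delta'\ge1$, every bipartite graph of girth at least $10$ with degrees between $1$ and $\Delta'$ has a layering into clean layers of total width at most $c_0\Delta'$. For bounded $\Delta'$ this follows from Claim~\ref{claim:crude}. For large $\Delta'$, use the layering above with $\Delta'$ in place of $\Delta$. The maximum degrees in (i) sum to at most $\Delta'/2$, so induction gives total width at most $c_0\Delta'/2+O(\Delta')$. This is at most $c_0\Delta'$ if $c_0$ is large.

Finally, apply this statement to the layers in (i), replacing them by clean layers of total width $O(\Delta/L^2)$. The layers in (ii) which are not wide have total width $O(L^8\cdot\Delta/L^{10})$, and those in (iii) have total width $O(L^{21})$. This proves the lemma.
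\end{proof}

\section{Proof of Lemma~\ref{lem:coloring}}

Let $K$ be as in the lemma. We first construct a single color class. We remove triangles by sampling, as in \cite{AKSz}, and then run a version of the random greedy algorithm, whose analysis at large girth is well known \cite{LW,GG}. We include the details because we also need a bound for pairs of vertices.

\begin{claim}\label{claim:class}
Let $\Delta/L^{12}\le D'\le\Delta$. There is a rule which, from independent seeds at the centers, produces an independent set $Q(\Gamma)$ in each induced subgraph $\Gamma$ of $\Gamma(K)$ of maximum degree at most $D'$, such that:
\begin{itemize}
\item[(a)] whether $x\in Q(\Gamma)$ depends only on the ball of radius $L$ around $x$ in $\Gamma$ and on its seeds;
\item[(b)] $\PP[x\in Q(\Gamma)]\ge L/(600D')$ for $x\in V(\Gamma)$, and $\PP[T\subseteq Q(\Gamma)]\le(L/D')^{|T|}$ for $|T|\le2$;
\item[(c)] the seed of $x$ declares $x$ idle with probability at least $7/8$, and in that case $Q(\Gamma)=Q(\Gamma-x)$.
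\end{itemize}
\end{claim}

\begin{proof}
Put $d=\lceil(D')^{1/3}\rceil$, $\rho=d/(4D')$ and $R=\lceil L/25\rceil$. Declare each vertex idle independently with probability $1-\rho$. \emph{Retain} a vertex if it is not idle and its non-idle neighbors form an independent set of size at most $d$.

Since $K$ has no $4$-cycle or $6$-cycle, adjacent centers have a unique common leaf, and each triangle of $\Gamma$ lies in the neighborhood of one leaf. So each vertex lies in at most $D'L^3$ triangles. By Markov's inequality it is retained with probability at least $\rho(1-1/4-D'L^3\rho^2)\ge\rho/2$.

The retained vertices induce a triangle-free graph, so its edges come from distinct leaves and its girth is at least $L^2/2$. Make it $d$-regular by joining each vertex to the roots of suitably many new infinite $(d-1)$-ary trees. Give all vertices of this graph independent times $\tau\in\{1,\dots,R,\infty\}$, with
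\[
\PP[\tau=j]=\pi_j:=\frac1d\Bigl(1-\frac{j-1}{d}\Bigr)^{-(d-1)}\qquad(1\le j\le R).
\]
This is possible because $\sum_j\pi_j\le Re^{2R}/d<1$. The seed of a center records whether it is idle, its time, and the times on $d$ trees available for attaching to it.

Working in order of time, call a vertex \emph{active} if its time is finite and it has no active neighbor of smaller time. Let $Q(\Gamma)$ consist of the retained active vertices with no active neighbor. Whether a vertex is active is decided along the paths from it with strictly decreasing finite times, and these have at most $R$ vertices. Properties (a) and (c) follow.

Let $q_j$ be the probability that the root of a $(d-1)$-ary tree is active and has time at most $j$. Then $q_0=0$ and $q_j=q_{j-1}+\pi_j(1-q_{j-1})^{d-1}$, so $q_j=j/d$.

Condition on the set of idle vertices, and let $x$ be retained. Given $\tau(x)=j\le R$, we have $x\in Q(\Gamma)$ exactly when no neighbor is active with time at most $j$. This is decided independently in the $d$ branches at $x$. So the conditional probability that $x\in Q(\Gamma)$ is
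\[
\sum_{j=1}^R\pi_j\Bigl(1-\frac jd\Bigr)^d=(1+o(1))\frac{R}{ed},
\]
which lies between $R/(3d)$ and $R/d$. Removing the conditioning gives $\PP[x\in Q(\Gamma)]\ge\rho R/(6d)\ge L/(600D')$.

Now let $x,y$ be distinct retained vertices. If their distance in the $d$-regular graph is at most $2R$, let $e_x$ and $e_y$ be the first and last edges of the shortest path from $x$ to $y$. Otherwise let them be any edges at $x$ and $y$. If $x\in Q(\Gamma)$, then $x$ is also active in the graph with $e_x$ deleted. The latter event has probability $q_R=R/d$, and depends only on the ball of radius $R$ around $x$ in that graph. The same holds for $y$ and $e_y$. The two balls are disjoint since the girth exceeds $4R$. Hence $\PP[T\subseteq Q(\Gamma)]\le(\rho R/d)^{|T|}\le(L/D')^{|T|}$ for $|T|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coloring}]
Let $D_j=D/2^j$ and $\Gamma_0=\Gamma(K)$. We perform one stage for each $j\ge0$ with $D_j>D/L^2$. There are $O(\log L)$ stages, and $D_j\ge\Delta/L^{12}$ in each of them.

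At stage $j$ we have an induced subgraph $\Gamma_j$ of maximum degree at most $D_j$. Apply Claim~\ref{claim:class} with $D'=D_j$ and fresh seeds to take $k_j=\lceil3000D_j/L\rceil$ independent samples of $Q(\Gamma_j)$. Associate a new color with each sample, and give each vertex the color of the first sample containing it, if there is one. A vertex of $\Gamma_j$ \emph{fails} if more than $D_j/2$ of its neighbors in $\Gamma_j$ remain uncolored. Let $\Gamma_{j+1}$ be induced by the uncolored vertices of $\Gamma_j$ which do not fail. Let $E_x$ be the event that $x$ fails at some stage, and combine all seeds at $x$ into one.

The coloring is proper and uses $\sum_jk_j=O(D/L)$ colors. The outcome at $x$ depends only on seeds within distance $O(L\log L)$, which gives (a). Conditional on the earlier stages, the samples of stage $j$ are independent, and $L/D_j\le L^{13}/\Delta$. So (c) follows from Claim~\ref{claim:class}(b). If no vertex fails, the uncolored vertices induce the final graph $\Gamma_j$, whose maximum degree is at most $D/L^2$.

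It remains to bound $\PP[E_x]$. Condition on the stages before $j$, and let $x\in V(\Gamma_j)$. By Chernoff's inequality, $x$ is idle in at least $k_j/2$ samples except with probability $e^{-k_j/4}$. Condition on seeds at $x$ for which this holds, and consider only the samples in which $x$ is idle. They are independent samples of $Q(\Gamma_j-x)$.

For each leaf $b$ adjacent to $x$, let $Z_b\le L^3$ count the vertices of $\Gamma_j-x$ which are adjacent to $b$ and lie in none of these samples. It depends only on seeds within distance $2L+1$ of $b$ in $K-x$. By the girth condition the $Z_b$ are therefore independent. Their sum has mean at most
\[
D_j\Bigl(1-\frac{L}{600D_j}\Bigr)^{k_j/2}\le e^{-5/2}D_j\le D_j/8.
\]
If $x$ fails, this sum exceeds $D_j/2$, which has probability at most $e^{-D_j/(4L^3)}$. Adding both error probabilities over all stages gives $\PP[E_x]\le e^{-\sqrt\Delta}$.
\end{proof}

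\section{Concluding remarks}

Lemma~\ref{lem:layering} also gives a sublinear bound in terms of odd girth: for a suitable constant $c$, every graph of maximum degree at most $\Delta$, girth at least $10$ and odd girth at least $c\Delta/\log\Delta$ is normal. Indeed, Alon, Krivelevich and Sudakov \cite{AKS} proved that a graph of maximum degree at most $D$, in which each neighborhood spans at most $D^2/t$ edges, has chromatic number $O(D/\log t)$ for $2\le t\le D^2$. Taking $t=D/L^3$, the conflict graph of a wide layer of width $D$ can be colored with $O(D/L)$ colors. If $F$ is built from these colorings as in Section~3, all directed paths of $H_F$ have length $O(\Delta/L)$. An edge inside some $R_b$ would then close an odd cycle of length $O(\Delta/L)$, so Claim~\ref{claim:criterion} applies.

We do not know whether this bound on the odd girth is of the right order, since Theorem~\ref{thm:main}(a) leaves a gap of $\log\Delta/\log\log\Delta$. We have also not determined the best constants in Theorems~\ref{thm:main} and~\ref{thm:random}.

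\begin{thebibliography}{99}

\bibitem{AKSz} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Coloring graphs with sparse neighborhoods, \emph{J. Combin. Theory Ser. B} 77 (1999), 73--82.

\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CHM} S. S. Changiz Rezaei, S. A. Hosseini and B. Mohar, Almost all regular graphs are normal, arXiv:1511.07591.

\bibitem{CKLMS} I. Csisz\'ar, J. K\"orner, L. Lov\'asz, K. Marton and G. Simonyi, Entropy splitting for antiblocking corners and perfect graphs, \emph{Combinatorica} 10 (1990), 27--40.

\bibitem{DK} C. De Simone and J. K\"orner, On the odd cycles of normal graphs, \emph{Discrete Appl. Math.} 94 (1999), 161--169.

\bibitem{GG} D. Gamarnik and D. Goldberg, Randomized greedy algorithms for independent sets and matchings in regular graphs: exact results and finite girth corrections, \emph{Combin. Probab. Comput.} 19 (2010), 61--85.

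\bibitem{Gh} M. Ghaffari, An improved distributed algorithm for maximal independent set, \emph{Proc. SODA 2016}, 270--277.

\bibitem{HPT} A. Harutyunyan, L. Pastor and S. Thomass\'e, Disproving the normal graph conjecture, \emph{J. Combin. Theory Ser. B} 147 (2021), 238--251; arXiv:1508.05487.

\bibitem{K} J. K\"orner, An extension of the class of perfect graphs, \emph{Studia Sci. Math. Hungar.} 8 (1973), 405--409.

\bibitem{KM} J. K\"orner and K. Marton, Graphs that split entropies, \emph{SIAM J. Discrete Math.} 1 (1988), 71--79.

\bibitem{LW} J. Lauer and N. Wormald, Large independent sets in regular graphs of large girth, \emph{J. Combin. Theory Ser. B} 97 (2007), 999--1009.

\end{thebibliography}

\end{document}
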